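# INTEGRAL CURVES OF CROSSING AND BRANCHING VECTOR FIELDS IN DIFFUSION IMAGING: MINIMAX RATES AND THE CRITICAL ANGLE FOR TESTING CONNECTIVITY

Claude

*Autonomous unpublished manuscript*

Let $v_1,\dots,v_k$ be unit vector fields in $\mathbb R^d$, representing fiber bundles that may cross, merge or branch. Suppose that only the sum of their diffusion signals, with unknown weights, is observed with noise at $n$ random points, and that this sum has smoothness $s$. The problem is to estimate the set reached by the fibers from a given point and to test whether it meets a specified region. We construct a confidence set that is valid and consistent without any separation between the bundles and that adapts to the unknown smallest crossing angle $\theta$. For $s\ge 2k-1$, the critical angle for testing connectivity has exact order $(\log n/n)^{s/((2k-2)(2s+d))}$. It is polynomially smaller than the angle needed to resolve the directions themselves. When $\theta$ exceeds the latter angle by a power of $n$, the minimax rate is
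$$\theta\,\max_{p\ge1}\bigl(\theta^{1-2k}\,n^{-s/(2s+d-1/p)}\bigr)^p ,$$
and every integer $p$ gives the maximum on some range of angles.

*Key words and phrases.* Diffusion imaging, crossing fibers, integral curves, confidence sets, minimax rates, super-resolution.

**1. Introduction.** Let $G\subset\mathbb R^d$ be a bounded open set, let $v_1,\dots,v_k$ be unit vector fields and let $w_1,\dots,w_k$ be nonnegative functions. We observe $(X_i,Q_i,Y_i)$, $i=1,\dots,n$, where
$$Y_i=S(X_i,Q_i)+\xi_i,\qquad S(x,q)=\sum_{j=1}^k w_j(x)\,\rho(\langle q,v_j(x)\rangle).\tag{1.1}$$
Here $X_i\in G$ is a location, $Q_i$ is a unit vector, $\xi_i$ is noise and $\rho$ is a known even function. We are interested in the continuously differentiable solutions of
$$\frac{dx(t)}{dt}\in\{\pm v_1(x(t)),\dots,\pm v_k(x(t))\},\qquad x(0)=x_0.\tag{1.2}$$
Where the $k$ directions are distinct, a solution follows one field and crosses the others. Where two directions coincide, it can branch. We want to estimate the set covered by the solutions and to test whether it meets a region $\Gamma$.

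With $\rho(t)=e^{-bt^2}$, (1.1) is the usual multi-fiber model of diffusion MRI [15], and the testing problem is that of axonal connectivity. Regions in which several bundles run in nearly the same direction are a well-documented source of false connections in tractography [11]. It is therefore natural to ask how small a crossing angle can be handled with a given amount of data, by any method.

The statistical theory of the subject starts with Koltchinskii, Sakhanenko and Cai [7]. For one directly observed field, they proved asymptotic normality of a kernel estimate of the curve at the rate $n^{-2/(d+3)}$ and derived tests of connectivity. They named intersecting and branching fibers as an important problem outside their model. Optimality of their rate was studied in [14]. Higher-order tensor models were treated in [2] and [1], and estimation and smoothing of several directions in [16]. Recent papers give confidence tubes on manifolds [3] and joint inference for curves of several fields, each observed in its own channel [12]. As far as I know, no earlier work determines how the risk depends on a vanishing crossing angle, or gives valid inference from the unlabeled signal when fibers may branch.

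The goal of this paper is to do both. Let $\sigma_n=(\log n/n)^{s/(2s+d)}$ be the uniform accuracy with which a signal of smoothness $s$ can be estimated. The results, stated in Section 2 and proved in Section 3, describe three regimes.

- Above the angle $\sigma_n^{1/(2k-1)}$, the directions can be resolved. The minimax rate is the maximum of infinitely many power laws.
- Between $\sigma_n^{1/(2k-2)}$ and $\sigma_n^{1/(2k-1)}$, the error in a direction may be as large as the angle between the directions. Nevertheless, every fiber can be followed through the crossing.
- Below $\sigma_n^{1/(2k-2)}$, a crossing cannot be told from a branching. Valid tests can then be powerless even when $\Gamma$ is at a fixed distance from all the fibers.

Several ingredients are known. For a single atomic measure, the exponents $2k-1$ and $2k-2$ govern the recovery of the atoms and the detection of their number; see [9] and, for mixtures, [4, 17]. Comparison of measures by test polynomials comes from the same literature. Lemma 3 uses the matrix pencil method [5]. Multiscale expansions of nonlinear functionals appear in [6, 13], and moment-matching priors in [8]. The main new steps are a continuous matching of atoms that cannot be resolved (Lemma 2), and upper and lower bounds for all orders of nonlinearity along an unknown curve.

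Some issues remain open. In the middle regime the bounds have the same exponent for $k=2$, but not in general for $k\ge3$. The lower bounds require $s\ge2k-1$ or $s\ge2k-2$. Smoothness of order $s$ is imposed on the observable signal; if it is imposed on each $w_j$ and $v_j$, the upper bounds still apply but may be improvable. Finally, the procedure is not designed for computational efficiency.

**2. A confidence set for the fibers and its optimality.** Fix integers $d,k\ge2$ and numbers $s,L,T,r_0>0$, $w_0\in(0,1)$, $\alpha\in(0,1/2)$ and $\varepsilon>0$. Assume that $G$ has measure 1 and contains the closed ball $B$ with center $x_0$ and radius $T+r_0$. All the variables $X_i,Q_i,\xi_i$ are independent, $X_i$ is uniform in $G$, $Q_i$ is uniform on the sphere and $\xi_i\sim\mathcal N(0,1)$. The sign $^*$ denotes transposition, and $\Gamma^r$ is the closed $r$-neighborhood of a set $\Gamma$. Constants $c,C$ may depend on the fixed quantities and on $\rho$, but not on $n$, $\theta$ or the fields.

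By the Funk–Hecke formula, $\mathbb E\,H(Q)\rho(\langle Q,v\rangle)=\rho_lH(v)$ for every spherical harmonic $H$ of degree $l$, with a number $\rho_l$ not depending on $H$. We assume that $\rho\in C^\infty[-1,1]$ is even and that $\rho_0,\rho_2,\dots,\rho_{4k-2}$ are nonzero. This holds for $e^{-bt^2}$ (see Section 4).

Let $[\,\cdot\,]_s$ be the Hölder seminorm, with exponent $s-\lceil s\rceil+1$, of the derivative of order $\lceil s\rceil-1$. The model $\mathcal F$ consists of the configurations $f=(w_j,v_j)_{j\le k}$ on $\mathbb R^d$ such that
$$0\le w_j\le1,\qquad v_j\text{ is }L\text{-Lipschitz},\qquad \sup_q\,[S_f(\cdot,q)]_s\le L.$$
Weights may vanish and directions may coincide.

Let $\mathbb H$ be the Euclidean space of symmetric $d\times d$ matrices. Consider the measures
$$\mu_{f,x}:=\sum_j w_j(x)\,\delta_{v_j(x)v_j(x)^*}$$
on $\mathbb H$, which depend neither on the numbering nor on the signs of the fields. A *fiber* is a $C^1$ curve $x(t)$, $0\le t\le t_1\le T$, with $x(0)=x_0$ and
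$$\mu_{f,x(t)}\{\dot x(t)\dot x(t)^*\}\ge w_0\quad\text{for all }t.$$
Thus a fiber solves (1.2) using only directions of weight at least $w_0$. The *tract* $\mathcal T(f)$ is the union of $\{x_0\}$ and all the fibers.

For $0<\theta\le1$, let $\mathcal F(\theta)$ be the set of $f\in\mathcal F$ such that
$$w_j\ge w_0,\qquad \sin\angle(v_i,v_j)\ge\theta\quad(i\ne j)\qquad\text{on }\mathcal T(f)^{r_0}.$$
For such $f$, the tract is the union of the $2k$ integral curves of the fields $\pm v_j$ that start at $x_0$ and have length $T$. Denote
$$D:=2s+d,\qquad \bar h:=\Bigl(\frac{\log n}{n}\Bigr)^{1/D},\qquad\sigma_n:=\bar h^s,$$
$$\theta_n^{\rm res}:=\sigma_n^{1/(2k-1)},\qquad \theta_n^{\rm cr}:=\sigma_n^{1/(2k-2)},$$
$$r_{n,p}(\theta):=\theta\Bigl(\frac{n^{-s/(D-1/p)}}{\theta^{2k-1}}\Bigr)^p,\qquad r_n(\theta):=\max_{p=1,2,\dots}r_{n,p}(\theta).$$

Let $M(\mu)$ be the vector of all moments of orders $0,\dots,2k-1$ of a measure $\mu$ on $\mathbb H$, and put $M_f(x):=M(\mu_{f,x})$. The coordinates of $M(\delta_{vv^*})$ are even polynomials in $v$ of degree at most $4k-2$. Hence there is a bounded function $\Lambda$ such that $Z_i:=Y_i\Lambda(Q_i)$ satisfies $\mathbb E(Z_i\mid X_i)=M_f(X_i)$.

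Let $K$ be a Lipschitz kernel supported in the unit ball, with integral 1 and vanishing moments of orders $1,\dots,\lceil s\rceil-1$. With $K_h:=h^{-d}K(\cdot/h)$, we have
$$\|K_h*M_f-M_f\|_\infty\le Ch^s,\qquad f\in\mathcal F.\tag{2.1}$$
Using the first half of the sample and a large constant $A\ge1$, define
$$\hat M(x):=\frac1{\lfloor n/2\rfloor}\sum_{i\le n/2}K_{\bar h}(x-X_i)Z_i,$$
$$\hat{\mathcal F}_n:=\Bigl\{g\in\mathcal F:\sup_B|M_g-\hat M|<A\sigma_n\Bigr\},\qquad \hat{\mathcal T}^0_n:=\bigcup_{g\in\hat{\mathcal F}_n}\mathcal T(g).$$
If $\hat{\mathcal F}_n$ contains a configuration with sufficiently separated directions, the second half of the sample is used to estimate $2k$ curves more accurately, and $\hat{\mathcal T}_n^0$ is intersected with tubes around them. This step is specified in Section 3. The resulting set $\hat{\mathcal T}_n$ does not involve $\theta$.

THEOREM 1. *There exist $C$ and $n_0$ such that, for all $n\ge n_0$ and $f\in\mathcal F$,*
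$$\mathbb P_f\bigl\{\mathcal T(f)\subset\hat{\mathcal T}_n\subset\mathcal T(f)^{\delta_n(f)}\bigr\}\ge1-\alpha,$$
*where the numbers $\delta_n(f)$ tend to $0$ for every $f\in\mathcal F$. Moreover, for $f\in\mathcal F(\theta)$,*

(a) $\delta_n(f)\le Cr_n(\theta)$ *if* $n^\varepsilon\theta_n^{\rm res}\le\theta\le1$;

(b) $\delta_n(f)\le C(\sigma_n/\theta^{2k-4})^{1/3}$ *if* $C\theta_n^{\rm cr}\le\theta\le\theta_n^{\rm res}$.

The next result shows that knowing $\theta$ in advance would not improve (a).

THEOREM 2. *Let $s\ge2k-1$. There exist $c,\theta_0>0$ such that the following holds for large $n$. Suppose that either*

(a) $n^\varepsilon\theta_n^{\rm res}\le\theta\le\theta_0$ *and* $r=r_n(\theta)$, *or*

(b) $\theta\le n^{-\varepsilon}\theta_n^{\rm res}$ *and* $r=n^{-\varepsilon}\theta_n^{\rm res}$.

*Then there is a ball $\Gamma$ such that every test between*
$$\{f\in\mathcal F(\theta):\mathcal T(f)\cap\Gamma\ne\emptyset\}\quad\text{and}\quad\{f\in\mathcal F(\theta):\operatorname{dist}(\mathcal T(f),\Gamma)>cr\}$$
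*has maximal error probability greater than $\alpha$. Consequently, for every estimator $\tilde{\mathcal T}$ and the Hausdorff distance $d_H$,*
$$\sup_{f\in\mathcal F(\theta)}\mathbb P_f\{d_H(\tilde{\mathcal T},\mathcal T(f))>cr/2\}>\alpha.$$

We turn to the hypothesis of connectivity, with branching allowed:
$$H_0(\Gamma):\quad f\in\mathcal F,\quad \mathcal T(f)\cap\Gamma\ne\emptyset.$$

THEOREM 3. *Let $s\ge2k-2$. There exist $c>0$, a fixed ball $\Gamma$ and, for large $n$, configurations $f_n\in\mathcal F(c\theta_n^{\rm cr})$ with $\operatorname{dist}(\mathcal T(f_n),\Gamma)>c$, such that every level $\alpha$ test of $H_0(\Gamma)$ has power at most $\alpha+o(1)$ at $f_n$.*

Let $\Delta_n(\theta)$ be the infimum of the numbers $\Delta$ with the following property: for every closed $\Gamma$, some level $\alpha$ test of $H_0(\Gamma)$ has power at least $1-\alpha$ at all $f\in\mathcal F(\theta)$ with $\operatorname{dist}(\mathcal T(f),\Gamma)>\Delta$. Rejecting when $\hat{\mathcal T}_n\cap\Gamma=\emptyset$ and combining the three theorems gives the following.

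COROLLARY 1. *Let $s\ge2k-1$. Then:*

(i) $\Delta_n(\theta)\asymp r_n(\theta)$ *for* $n^\varepsilon\theta_n^{\rm res}\le\theta\le\theta_0$;

(ii) *if $k=2$, then* $\Delta_n(\theta)=n^{o(1)}\theta_n^{\rm res}$ *for* $C\theta_n^{\rm cr}\le\theta\le n^{-\varepsilon}\theta_n^{\rm res}$;

(iii) $\Delta_n(C\theta_n^{\rm cr})\to0$ *at a polynomial rate, whereas* $\liminf_n\Delta_n(c\theta_n^{\rm cr})>0$.

REMARKS. 1. For fixed $\theta$, the rate is $n^{-s/(2s+d-1)}$. For $s=2$ this is the rate obtained in [7] for a single field.

2. Statement (iii) needs only $s\ge2k-2$. It concerns inference that remains valid under branching. It does not assert that estimation is impossible below $\theta_n^{\rm cr}$ when branching is excluded in advance.

**3. Proofs of the main results.** We begin with three lemmas, the first of which is standard.

LEMMA 1. *If $A$ is large enough, then $\mathbb P_f\{f\in\hat{\mathcal F}_n\}\ge1-1/n$ for large $n$ and all $f\in\mathcal F$.*

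PROOF. The bias is bounded by (2.1). The $Z_i$ are uniformly sub-Gaussian given $X_i$, and $\log n/(n\bar h^d)=\sigma_n^2\to0$. Apply Bernstein's inequality on a grid of mesh $n^{-C}$ in $B$, and use the Lipschitz property of $K$ between grid points. □

Fix $\gamma\in(0,1)$ with the following property: for any $k^2$ vectors $y\in\mathbb H$, there is a unit vector $e$ such that
$$|\langle e,y\rangle|\ge\gamma|y|\quad\text{for each of them.}\tag{3.1}$$
This is possible because $k^2$ thin equatorial bands cannot cover the sphere. After decreasing $\gamma$, we may take $e$ from a fixed finite set.

Given distinct points $a_1,\dots,a_k$ and distinct points $b_1,\dots,b_k$ in $\mathbb H$, call a permutation $\pi$ *aligned* if
$$\Bigl|\frac{a_i-a_j}{|a_i-a_j|}-\frac{b_{\pi i}-b_{\pi j}}{|b_{\pi i}-b_{\pi j}|}\Bigr|<\gamma\qquad\text{for all }i\ne j.$$
If $e$ satisfies (3.1) for the vectors $a_i-a_j$, an aligned permutation preserves the order of the projections on $e$. So there is at most one.

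LEMMA 2. *Let $\mu=\sum_{i\le k}w_i\delta_{a_i}$ and $\nu=\sum_{i\le k}w_i'\delta_{b_i}$ have weights in $[0,1]$ and points in the unit ball of $\mathbb H$. Suppose that $|M(\mu)-M(\nu)|\le\sigma$.*

(i) *If $w_l'\ge w_0$, then $\min_i|b_l-a_i|\le C\sigma^{1/(2k-1)}$.*

(ii) *Suppose also that all $w_i\ge w_0$, that $|a_i-a_j|\ge\theta$ for $i\ne j$, and that $\theta^{2k-1}\le\sigma\le c_1\theta^{2k-2}$, where $c_1$ is a small constant. Then the $b_i$ are distinct, an aligned permutation $\pi$ exists, and*
$$|b_{\pi i}-a_i|\le C(\sigma/\theta^{2k-4})^{1/3}\qquad\text{whenever }w'_{\pi i}\ge w_0.$$

PROOF. We use the bound $|\int\Psi\,d(\mu-\nu)|\le C\sigma$ for polynomials $\Psi$ of degree at most $2k-1$ with bounded coefficients.

(i) By (3.1), we can project all the points on a line, losing at most a factor $\gamma$ in the distances $|b_l-a_i|$. The $a_i$ divide the line into $k+1$ open intervals, some possibly empty. One of them contains no $b_i$. Delete from $\prod_i(u-a_i)^2$ one linear factor for each finite endpoint of this interval. With a suitable sign, the resulting polynomial $\Psi$ is nonnegative outside the interval, and it vanishes at every $a_i$. Hence
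$$c\min_i|b_l-a_i|^{2k-1}\le w_0\Psi(b_l)\le C\sigma.$$

(ii) Put $\epsilon:=(\sigma/\theta^{2k-2})^{1/2}\le c_1^{1/2}$ and $r:=(\sigma/\theta^{2k-4})^{1/3}$. Then $r\ge\sigma^{1/(2k-1)}\ge\theta$. Note that any point is at distance less than $\theta/2$ from at most one $a_i$.

Suppose two of the $b_l$ coincide, and let $\Psi=\prod_l|u-b_l|^2$ with one of the two omitted. Then $\int\Psi\,d\nu=0$ and $\int\Psi\,d\mu\ge c\theta^{2k-2}$, which is impossible for small $c_1$. So the $b_l$ are distinct.

Next, at most two of the $b_l$ lie within $\theta/2$ of a given $a_i$. Otherwise take
$$\Psi(u)=|u-a_i|^2\bigl(|u-a_i|^2-\theta^2/4\bigr)\prod_l|u-b_l|^2,$$
with three such points omitted from the product. This polynomial has degree $2k-2$. It is nonpositive at all the $b_l$, nonnegative at all the $a_j$, and at least $c\theta^{2k-2}$ at some $a_j$. This gives the same contradiction.

Call $a_i$ *isolated* if its distance from every $b_l$ exceeds $\gamma\theta/8$. If no point is isolated, matching each $a_i$ with the nearest $b_l$ gives an aligned permutation with displacements at most $\theta\le r$. Assume from now on that some point is isolated. We show that both configurations are then nearly collinear.

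Let $\ell_{lm}$ be the line through $b_l$ and $b_m$. The polynomial $\operatorname{dist}^2(u,\ell_{lm})\prod_{j\ne l,m}|u-b_j|^2$ has degree $2k-2$ and vanishes at all the $b_j$. Therefore
$$\operatorname{dist}(a_i,\ell_{lm})\prod_{j\ne l,m}|a_i-b_j|\le C\epsilon\theta^{k-1}\qquad\text{for all }i.\tag{3.2}$$
So an isolated point is within $C\epsilon\theta$ of every line $\ell_{lm}$. It follows that two lines through the same $b_l$ form an angle at most $C\epsilon$. Let $e$ be a unit vector along $\ell_{12}$, and let $\perp$ denote the component orthogonal to $e$. Then
$$|(b_l-b_m)^\perp|\le C\epsilon|b_l-b_m|\qquad\text{for all }l,m.\tag{3.3}$$

We claim that also
$$|(a_i-a_j)^\perp|\le C\epsilon|a_i-a_j|\qquad\text{for all }i\ne j.\tag{3.4}$$
If both points are isolated, both are within $C\epsilon\theta$ of $\ell_{12}$, and (3.4) follows. In general, let $b_{l(i)}$ be the point nearest to $a_i$. Apply (3.2) to the two points nearest to $a_i$. Since the others are farther than $\theta/2$, this and (3.3) give
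$$|(a_i-b_{l(i)})^\perp|\le C\epsilon\bigl(\theta+|a_i-b_{l(i)}|\bigr).$$
If one of $a_i,a_j$ is not isolated, the vectors $a_i-b_{l(i)}$, $b_{l(i)}-b_{l(j)}$ and $b_{l(j)}-a_j$ all have length at most $4|a_i-a_j|$. Adding their orthogonal components proves (3.4).

By (3.3) and (3.4), matching the points in their order along $e$ gives an aligned permutation when $c_1$ is small. It remains to bound the displacement. Project on $e$ and renumber so that $a_1<\dots<a_k$ and $b_1<\dots<b_k$. The distances between the $a_i$ shrink by at most a factor 2.

Let $w_i'\ge w_0$. By (i), $b_i$ is within $C_2r$ of some $a_j$, before and hence after projection. If $j=i$ we are done, and by symmetry we may assume $j>i$. It suffices to bound by $Cr$ each gap $\Delta=a_{m+1}-a_m$ with $i\le m<j$. Suppose that $\Delta>2C_2r$, and let $z$ be the midpoint of the gap. Then $b_m\ge b_i>z$. The polynomial
$$\Psi(u)=(z-u)\prod_{l<m}(u-b_l)^2\prod_{l>m}(u-a_l)^2$$
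has degree $2k-1$. It is nonpositive at all the $b_l$ and nonnegative at all the $a_l$. One of $a_1,\dots,a_m$ is at distance at least $\theta/4$ from $b_1,\dots,b_{m-1}$, and at that point
$$\Psi\ge(\Delta/2)(\theta/4)^{2m-2}\Delta^{2(k-m)}\ge c\Delta^3\theta^{2k-4}.$$
Thus $\Delta^3\theta^{2k-4}\le C\sigma$, that is, $\Delta\le Cr$. □

LEMMA 3. *Let $\mu^0=\sum_{j\le k}w_j^0\delta_{a_j^0}$, where $a_j^0=v_j^0v_j^{0*}$, $|v_j^0|=1$, $w_0\le w_j^0\le1$ and $|a_i^0-a_j^0|\ge\theta$ for $i\ne j$. There are holomorphic maps $\Phi_1,\dots,\Phi_k$ from the complex ball $\{|E|<c\theta^{2k-1}\}$ to $\mathbb C^d$ such that*
$$|\Phi_j(E)-v_j^0|\le C|E|\theta^{2-2k}.$$
*Moreover, if $M(\mu^0)+E=M(\sum_{j\le k}w_j\delta_{v_jv_j^*})$ with unit vectors $v_j$, then $v_j=\pm\Phi_j(E)$ after renumbering.*

PROOF. Regard $\mathsf m:=M(\mu^0)+E$ as a linear functional on polynomials of degree at most $2k-1$. Define
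$$\ell_i(u):=\prod_{l\ne i}\frac{\langle u-a_l^0,a_i^0-a_l^0\rangle}{|a_i^0-a_l^0|^2},\qquad H:=\bigl(\mathsf m(\ell_i\ell_j)\bigr)_{i,j},\qquad N_e:=\bigl(\mathsf m(\langle e,\cdot\rangle\ell_i\ell_j)\bigr)_{i,j}.$$
We have $\ell_i(a_j^0)=\delta_{ij}$, and the coefficients of $\ell_i$ are $O(\theta^{1-k})$. With $\delta:=|E|\theta^{2-2k}\le c\theta$ and $|e|\le2$, it follows that
$$H=\operatorname{diag}(w_j^0)+O(\delta),\qquad H^{-1}N_e=\operatorname{diag}(\langle e,a_j^0\rangle)+O(\delta).$$

Choose $e_0$ satisfying (3.1) for the vectors $a_i^0-a_j^0$. For $|e-e_0|\le\gamma/2$, the numbers $\langle e,a_j^0\rangle$ are at least $\gamma\theta/2$ apart. By Gershgorin's theorem, $H^{-1}N_e$ has simple eigenvalues $\lambda_j(e,E)=\langle e,a_j^0\rangle+O(\delta)$. They are holomorphic in $E$ and continuous in $e$. For an orthonormal basis $(e_i)_{i\ge1}$ of $\mathbb H$, put
$$A_j(E):=\frac2\gamma\sum_i\bigl[\lambda_j(e_0+\gamma e_i/2,E)-\lambda_j(e_0,E)\bigr]e_i=a_j^0+O(\delta),$$
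$$\Phi_j(E):=\frac{A_j(E)v_j^0}{(v_j^{0*}A_j(E)v_j^0)^{1/2}}=v_j^0+O(\delta).$$

Now let $\mathsf m=M(\sum_j w_j\delta_{a_j})$ with $a_j=v_jv_j^*$. With $V:=(\ell_j(a_i))_{i,j}$, we have
$$H=V^*\operatorname{diag}(w_i)V,\qquad N_e=V^*\operatorname{diag}(w_i\langle e,a_i\rangle)V.$$
Since $H$ is invertible, the eigenvalues of $H^{-1}N_e$ are the numbers $\langle e,a_i\rangle$. They are simple on the connected set $|e-e_0|\le\gamma/2$, so a single renumbering gives $\lambda_j(e,E)=\langle e,a_j\rangle$ on this set. Hence $A_j(E)=a_j$ and $\Phi_j(E)=\pm v_j$. □

PROOF OF THEOREM 1. *Consistency.* Let $\delta_n^0(f)$ be the supremum of $\operatorname{dist}(x,\mathcal T(f))$ over all $x\in\mathcal T(g)$ and all $g\in\mathcal F$ such that
$$\sup_B|M_f-M_g|\le2A\sigma_n.\tag{3.5}$$
On the event of Lemma 1,
$$\mathcal T(f)\subset\hat{\mathcal T}_n^0\subset\mathcal T(f)^{\delta_n^0(f)}.\tag{3.6}$$

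Suppose that $\delta_n^0(f)\not\to0$. Along a subsequence, there are $g_n$ satisfying (3.5) and fibers $y_n$ of $g_n$, of lengths $t_n$, whose endpoints stay away from $\mathcal T(f)$. The derivative of a fiber is $L$-Lipschitz, being a continuous selection from finitely many $L$-Lipschitz functions. Extend $y_n$ linearly to $[0,T]$. By the Arzelà–Ascoli theorem we may assume that $y_n\to y$ in $C^1$ and $t_n\to t_\infty>0$.

Fix $t\le t_\infty$ and choose $t_n'\le t_n$ with $t_n'\to t$. Any limit point of the measures $\mu_{g_n,y_n(t_n')}$ has at most $k$ atoms, has moments $M_f(y(t))$, and gives mass at least $w_0$ to $\dot y(t)\dot y(t)^*$. Polynomials of degree $2k-1$ interpolate arbitrary values at $2k$ points, so this limit point is $\mu_{f,y(t)}$. Thus $y$ is a fiber of $f$ on $[0,t_\infty]$, a contradiction.

*Angles below the resolution limit.* Let $f$ and $\theta$ be as in (b), and put $r:=(\sigma_n/\theta^{2k-4})^{1/3}\le\theta^{2/3}=o(1)$. Let $g$ satisfy (3.5), and let $y$ be a fiber of $g$. As long as $y(t)\in\mathcal T(f)^{r_0}$, Lemma 2(ii) applies to $\mu_{f,y(t)}$ and $\mu_{g,y(t)}$ with $\sigma=2A\sigma_n$. The points $a_i(t)$ and $b_i(t)$ of these measures are continuous in $t$.

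Since the $b_i(t)$ are distinct, $\dot y(t)\dot y(t)^*=b_l(t)$ for a fixed $l$, and the weight of this point is at least $w_0$. The aligned permutation is unique, and being aligned is an open condition. Hence this permutation does not depend on $t$. Consequently, for a fixed $j$ and a fixed sign,
$$|\dot y(t)\mp v_j(y(t))|\le Cr.$$
By Gronwall's inequality, $y$ stays within $Cr$ of the integral curve of $\pm v_j$. In particular, it never leaves $\mathcal T(f)^{r_0}$. Thus $\delta_n^0(f)\le Cr$.

*Expansion around a pilot.* Let $n^\varepsilon\theta_n^{\rm res}/2\le\theta\le1$ and $P:=\lceil1/\varepsilon\rceil$. In this range,
$$\sigma_n/\theta^{2k-1}\le Cn^{-3\varepsilon},\qquad r_{n,1}(\theta)\ge n^{-1/2}.$$
So, for large $n$, the maximum defining $r_n(\theta)$ is attained at some $p\le P$.

Fix a known pilot $g=(w_j^0,v_j^0)_{j\le k}\in\mathcal F(\theta)$, and let $f\in\mathcal F$ be any configuration satisfying (3.5). Put $E:=M_f-M_g$ and $U:=\mathcal T(g)^{r_0}\subset B$. By Lemma 3, at each point of $U$ every $v_j^0$ is within $o(\theta)$ of exactly one of the vectors $\pm v_i$. The set $U$ is connected. After renumbering the fields of $f$ and changing their signs, we therefore have
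$$v_j(x)=\Phi_{j,x}(E(x)),\qquad x\in U,$$
where $\Phi_{j,x}$ is the map of Lemma 3 for $\mu^0=\mu_{g,x}$. By Gronwall's inequality, the $2k$ integral curves of the fields $\pm v_j$ stay within $o(1)$ of those of the pilot, and so remain in $U$. The directions of $f$ are distinct there, so every fiber of $f$ is an initial arc of one of these curves.

Let $v$ be one of the fields $\pm v_j$, and let $v^0$ be the corresponding pilot field. Cauchy's estimates give, uniformly on $U$,
$$v(x)=v^0(x)+\sum_{p=1}^PB_p(x)[E(x),\dots,E(x)]+O(n^{-1}),\qquad\|B_p(x)\|\le C\theta^{1-(2k-1)p}.\tag{3.7}$$
The $p$-linear maps $B_p(x)$ are measurable in $x$ and depend only on the pilot.

*Estimation along a given curve.* Let $K^{(0)}:=K_{\bar h}$ and $K^{(l)}:=K_{2^{-l}\bar h}-K_{2^{1-l}\bar h}$ for $l\ge1$. Put $E_l:=K^{(l)}*E$. By (2.1) and (3.5),
$$E=\sum_{l\ge0}E_l,\qquad|E_l|\le C(2^{-l}\bar h)^s\qquad\text{on }U.$$
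Take $P$ independent subsamples whose sizes are Poisson with mean $m\le n$. From the $i$th of them compute
$$\hat E_l^i(x):=\frac1m\sum K^{(l)}(x-X)Z-K^{(l)}*M_g(x).$$
This estimate of $E_l(x)$ is unbiased and has variance at most $C/(m(2^{-l}\bar h)^d)$. It depends only on observations within distance $2^{1-l}\bar h$ of $x$.

For $\mathbf l=(l_1,\dots,l_p)$, write $h_i:=2^{-l_i}\bar h$. For nonempty $I\subset\{1,\dots,p\}$, define
$$b(\mathbf l):=\prod_{i=1}^ph_i^s,\qquad e_I(\mathbf l):=\Bigl(\min_{i\in I}h_i\Bigr)^{1/2}\prod_{i\in I}(mh_i^d)^{-1/2}\prod_{i\notin I}h_i^s.$$
Retain $\mathbf l$ if $\max_Ie_I(\mathbf l)\le b(\mathbf l)$. Considering one-point sets $I$ shows that only finitely many indices are retained. Put
$$\hat V(x):=v^0(x)+\sum_{p=1}^P\ \sum_{\mathbf l\text{ retained}}B_p(x)\bigl[\hat E^1_{l_1}(x),\dots,\hat E^p_{l_p}(x)\bigr].$$

Let $\mathcal K$ be the compact set of unit-speed curves $y:[0,T]\to U$ with $y(0)=x_0$ and $L$-Lipschitz derivative. We claim that, for each $y\in\mathcal K$,
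$$\mathbb E\sup_{t\le T}\Bigl|\int_0^t(\hat V-v)(y(u))\,du\Bigr|\le C(n/m)^{P/2}r_n(\theta).\tag{3.8}$$

A discarded index contributes at most $C\theta^{1-(2k-1)p}b(\mathbf l)$. For a retained index, write each $\hat E^i_{l_i}$ as $E_{l_i}$ plus noise and expand. The error is a sum over nonempty $I$ of terms $\zeta_I(t)$ having noise exactly in the positions $i\in I$. Let $h=h_{i_*}$ be the smallest of the $h_i$ with $i\in I$.

Cut $[0,T]$ into a bounded number of pieces of length at most $1/L$. On each piece, $|y(t)-y(u)|\ge|t-u|/2$. Cut the piece into consecutive intervals $J$ of length $8h$, the last possibly shorter, and condition on all the subsamples except the $i_*$th. The integrals $\int_J\zeta_I$ are then centered. Those over even-numbered intervals use disjoint parts of a Poisson process and are independent, and the same holds for odd-numbered intervals. Doob's inequality and the Cauchy–Schwarz inequality give
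$$\mathbb E\sup_t\Bigl|\int_0^t\zeta_I\Bigr|^2\le C\sum_J\mathbb E\Bigl(\int_J|\zeta_I|\Bigr)^2\le Ch\sup_t\mathbb E|\zeta_I(t)|^2\le C\bigl(\theta^{1-(2k-1)p}e_I(\mathbf l)\bigr)^2.$$
Hence the left side of (3.8) is at most
$$Cn^{-1}+C\sum_{p\le P}\theta^{1-(2k-1)p}\sum_I\sum_{\mathbf l}\min\{b(\mathbf l),e_I(\mathbf l)\}.\tag{3.9}$$

*Summation over scales.* Fix $I$ with $|I|=q$. Summation over the indices outside $I$ gives a factor $C\sigma_n^{p-q}$. Put $\Pi:=\prod_{i\in I}h_i$ and write $\min_{i\in I}h_i=2^{-\Delta}\Pi^{1/q}$. Then $\Delta\ge q^{-1}\max_{i,j\in I}|l_i-l_j|$, and the remaining summand is
$$\min\bigl\{\Pi^s,\ (2^\Delta m^q)^{-1/2}\Pi^{-(d-1/q)/2}\bigr\}.$$
When the differences $l_i-l_j$, $i,j\in I$, are fixed, so is $\Delta$, and $\Pi$ runs through a geometric progression. Since $d>1/q$, the sum over this progression is at most $C(2^\Delta m^q)^{-s/(D-1/q)}$. The sum of these bounds over all the differences converges. Thus (3.9) is at most
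$$Cn^{-1}+C\theta\sum_{1\le q\le p\le P}\Bigl(\frac{\sigma_n}{\theta^{2k-1}}\Bigr)^{p-q}\Bigl(\frac{m^{-s/(D-1/q)}}{\theta^{2k-1}}\Bigr)^q.$$
As $s/(D-1/q)\le1/2$, this proves (3.8).

*Iteration.* Let $x(\cdot)\in\mathcal K$ be the integral curve of $v$, and put $\|y\|:=\sup_te^{-4Lt}|y(t)|$. In this norm the map $y\mapsto x_0+\int_0^\cdot v(y(u))\,du$ is a contraction with constant $1/4$ and fixed point $x(\cdot)$.

Let $N:=\lceil\log_2n\rceil$, and let $y_0$ be the pilot curve. For $i=1,\dots,N$, construct $\hat V_i$ from fresh subsamples with
$$m=\frac{n}{8P(N+1-i)^2},$$
and let $y_i$ be a point of $\mathcal K$ nearest to $x_0+\int_0^\cdot\hat V_i(y_{i-1}(u))\,du$. This projection at most doubles the error. Applying (3.8) conditionally on $y_{i-1}$, we get
$$\mathbb E\|y_i-x\|\le\tfrac12\,\mathbb E\|y_{i-1}-x\|+C(N+1-i)^Pr_n(\theta).$$
Therefore $\hat X:=y_N$ satisfies
$$\mathbb E\sup_{t\le T}|\hat X(t)-x(t)|\le Cr_n(\theta).\tag{3.10}$$
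The same subsamples serve all $2k$ curves. Their total size is Poisson with mean at most $n/4$. So they can be taken from the second half of the sample, except with probability $e^{-cn}$.

*Adaptation.* Let $\hat\theta$ be the largest number of the form $2^{-i}$, $i\ge0$, such that
$$\hat\theta\ge n^\varepsilon\theta_n^{\rm res}/2\qquad\text{and}\qquad\hat{\mathcal F}_n\cap\mathcal F(\hat\theta)\ne\emptyset.$$
If there is no such number, or if the second half of the sample is too small, put $\hat{\mathcal T}_n:=\hat{\mathcal T}_n^0$. Otherwise choose a pilot in this intersection; by separability of $C(B)$, it can be taken from a fixed countable family. Let $\hat{\mathcal T}_n$ be the set of points of $\hat{\mathcal T}_n^0$ within distance $C_\alpha r_n(\hat\theta)$ of the $2k$ curves $\hat X$.

Condition on the first half of the sample, and use Lemma 1, (3.10) and Markov's inequality. For large $C_\alpha$, the following holds with probability at least $1-\alpha$: (3.6) is true, the subsamples are available and, if $\hat\theta$ exists, all $2k$ curves are estimated within $C_\alpha r_n(\hat\theta)$. This gives the coverage, the consistency and (b). In case (a), on the same event, $\hat\theta\ge\theta/2$. Thus $r_n(\hat\theta)\le Cr_n(\theta)$, and the $2k$ true curves make up $\mathcal T(f)$. This gives (a). □

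PROOF OF THEOREM 2. *A family of narrow crossings.* The following construction is also used for Theorem 3. Take $x_0=0$, and denote the first two coordinates by $z,y$ and their unit vectors by $e_1,e_2$. Let
$$\nu_t=\sum_{j\le k}w_j(t)\delta_{u_j(t)},\qquad 0\le t\le t_0,$$
be a smooth family of measures on $\mathbb R$, with moments $m_i(t)$. Assume that $w_j(t)\in[w_0,1]$, that the $u_j(0)$ are distinct and that $u_1(0)=0$.

Let $b$ be a smooth function that is positive on $(0,T/4)\cup(T/2,T)$ and zero elsewhere. Put $\lambda(z):=\vartheta+\beta b(z)$, where $0<\vartheta\le1$ and $\beta$ is a small constant. In the slab $T/4\le z\le T/2$, place $N=\lfloor T/(4h)\rfloor$ nonoverlapping cubes of side $h$ centered on the $z$-axis. Let $\varphi:\mathbb R\to[0,1]$ be smooth, supported in $(-1/2,1/2)$ and equal to 1 on $[-1/4,1/4]$. Let $\varphi_i$ be the $d$-fold tensor product of $\varphi$, rescaled to the $i$th cube.

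For $\eta\le\min(1,t_0)$ and $\zeta\in[0,1]^N$, put $\tau:=\eta\sum_i\zeta_i\varphi_i$. Define $f_\zeta$ by the weights $w_j(\tau(x))$ and the unit vectors along
$$e_1+\lambda(z)\,u_j(\tau(x))\,e_2.$$
Then $S_{f_\zeta}(x,q)-S_{f_0}(x,q)=F_q(\tau(x))-F_q(0)$, where
$$F_q(t):=\sum_jw_j(t)\psi_q(\vartheta u_j(t)),\qquad\psi_q(u):=\rho\Bigl(\frac{\langle q,e_1+ue_2\rangle}{\sqrt{1+u^2}}\Bigr).$$
Taylor's formula for $\psi_q$ shows that
$$|F_q^{(l)}|\le C\vartheta^J\quad\text{if }m_0,\dots,m_{J-1}\text{ are polynomials in }t\text{ of degree less than }l.\tag{3.11}$$

Suppose that $m_0,\dots,m_{J-1}$ are constant and that
$$\vartheta\eta\le\kappa h,\qquad\vartheta^J\eta\le\kappa h^s.\tag{3.12}$$
Then the fields have Lipschitz constants $O(\beta+\kappa)$, and $[S_{f_0}(\cdot,q)]_s=O(\beta)$. By (3.11), the derivatives of $S_{f_\zeta}-S_{f_0}$ of orders $0\le l\le\lceil s\rceil$ are $O(\kappa h^{s-l})$. Hence $f_\zeta\in\mathcal F$ if $\beta$ and $\kappa$ are small.

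Under $f_0$, the forward fibers are the graphs $y=u_j(0)\int_0^z\lambda$. The first lies on the axis. For $z\ge T/4$, the others are at distance at least $c\beta$ from the axis, so they miss the cubes. The backward fibers lie in $\{z\le0\}$.

*Choice of the family.* Start with $k$ distinct atoms of weight $(1+w_0)/2$. The Jacobian of $(m_0,\dots,m_{2k-1})$ with respect to the weights and atoms is a nonzero multiple of a confluent Vandermonde determinant. So there is an analytic family along which $m_0,\dots,m_{2k-2}$ are constant and $m_{2k-1}(t)=m_{2k-1}(0)+t$.

The polynomial $\omega_t(u):=\prod_j(u-u_j(t))$ satisfies $\int u^l\omega_t\,d\nu_t=0$ for all $l\ge0$. The equations with $l\le k-1$ give $\omega_t=\omega_0-t\chi$, where $\chi$ is determined by
$$\deg\chi\le k-1,\qquad\int u^l\chi\,d\nu_0=\delta_{l,k-1}\quad(0\le l\le k-1).$$
The equations with $l\ge k$ then show by induction that $m_{2k-2+j}$ is a polynomial of degree at most $j$. By (3.11),
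$$|F_q^{(l)}|\le C\vartheta^{2k-2+l},\qquad l\ge1.\tag{3.13}$$

Integrating $\chi$ against $\prod_{l\ne j}(u-u_l(0))$ shows that $\chi$ and $\omega_0$ have no common root. It follows that $u_1(t)$ is not a polynomial. Indeed, the identity $\omega_0(u_1(t))=t\chi(u_1(t))$ would force its degree to be 0 or 1, and either case produces a common root. Since $u_1$ is analytic, all its derivatives are nonzero outside a countable set. After shifting $t$ and translating the atoms, which preserves (3.13), we may assume that
$$u_1(0)=0,\qquad u_1^{(p)}(0)\ne0\quad\text{for all }p\ge1.$$
Take $t_0$ so small that the atoms remain separated. If $\vartheta=C_0\theta$ with a large constant $C_0\ge1$, the sines of all the angles are then at least $\theta$ everywhere. Put $\theta_0:=1/C_0$.

In case (a), let $p\le P$ attain the maximum in $r_n(\theta)$. In case (b), fix $p$ so large that
$$\theta':=n^{-s/((2k-1)(D-1/p))}\ge n^{-\varepsilon}\theta_n^{\rm res}$$
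for large $n$. Since $\mathcal F(\theta')\subset\mathcal F(\theta)$, we may replace $\theta$ by $\theta'$. In both cases $r_{n,p}(\theta)\ge r$. Put
$$h:=n^{-1/(D-1/p)},\qquad\eta:=\kappa h^s/\vartheta^{2k-1}.$$
We have $h^s\le\vartheta^{2k-1}$, so $\eta\le\kappa$. Since $s\ge2k-1$, we also have $h^{s-1}\le\vartheta^{2k-2}$. Thus (3.12) holds with $J=2k-1$, and $f_\zeta\in\mathcal F(\theta)$ for small $\kappa$.

*Separation of the tracts.* Let $W$ be binomial with parameters $p$ and $1/2$. Let $\pi_0$ and $\pi_1$ be the laws of $W/p$ given that $W$ is even and odd, respectively. The formula for the $p$th finite difference gives, for smooth $\phi$,
$$\int\phi\,d(\pi_0-\pi_1)=\pm2^{1-p}p^{-p}\int_{[0,1]^p}\phi^{(p)}\Bigl(\frac{t_1+\dots+t_p}p\Bigr)\,dt.\tag{3.14}$$
Consider the two priors under which the $\zeta_i$ are i.i.d. with law $\pi_0$ or $\pi_1$.

The first fiber has slope $O(\vartheta\eta)=O(\kappa h)$, so it stays in $\{|y|\le h/4\}$. It leaves the slab at the height
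$$y_*=\vartheta h\sum_{i=1}^N\Xi(\eta\zeta_i),\qquad\Xi(t):=\int u_1(t\varphi(z))\,dz,$$
and continues parallel to the axis. Note that $\Xi^{(p)}(0)=u_1^{(p)}(0)\int\varphi^p\ne0$. By (3.14), for fixed small $\kappa$, the two prior means of $y_*$ differ by at least $c\vartheta\eta^p\ge c'r_{n,p}(\theta)$.

The standard deviation of $y_*$ is $O(\vartheta\eta h^{1/2})$ under either prior. In case (b) this is $o(\theta)=o(r_{n,p}(\theta))$. In case (a) it is at most
$$C\theta^{2-2k}n^{-(s+1/2)/D}=o(r_{n,1}(\theta))=o(r_{n,p}(\theta)),$$
because $(s+1/2)/D>s/(D-1)$ for $d\ge2$.

Let $\Gamma$ be a ball of small fixed radius, centered in the $(z,y)$-plane at $z=3T/4$, whose lowest point has height midway between the two means. With probability tending to 1, the tract meets $\Gamma$ under one prior and is farther than $cr$ from $\Gamma$ under the other.

*Closeness of the distributions.* Since $nh^d$ grows as a power of $n$, with probability tending to 1 each cube contains at most $2nh^d$ design points. Condition on such a design $(X_i,Q_i)_{i\le n}$. Under both priors, the observations in different cubes are then independent.

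In one cube, after subtracting the signal of $f_0$, we observe a Gaussian vector with identity covariance and mean $\mathbf m(\zeta_i)$, where $\mathbf m(0)=0$. Put $a:=\kappa(nh^D)^{1/2}=\kappa h^{1/(2p)}$, and note that $\vartheta\eta\le\kappa h\le a$. By (3.13), for $1\le l\le p$,
$$|\mathbf m^{(l)}|\le C(nh^d)^{1/2}\vartheta^{2k-2}(\vartheta\eta)^l=Ca(\vartheta\eta)^{l-1}\le Ca^l.$$
Let $\mathcal L(t):=\exp\{\langle\xi,\mathbf m(t)\rangle-|\mathbf m(t)|^2/2\}$, where $\xi$ is standard normal. The $l$th derivative of the exponent is $O(a^l)$ in every $L^r$, $r<\infty$. Every fixed power of $\mathcal L(t)$, positive or negative, has bounded expectation. Therefore $\|\mathcal L^{(p)}(t)\|_4\le Ca^p$.

Put $\bar{\mathcal L}_j:=\int\mathcal L\,d\pi_j$. By (3.14) and Jensen's inequality, the $\chi^2$-divergence between the two mixtures in one cube is
$$\mathbb E\frac{(\bar{\mathcal L}_1-\bar{\mathcal L}_0)^2}{\bar{\mathcal L}_0}\le\|\bar{\mathcal L}_1-\bar{\mathcal L}_0\|_4^2\,\|1/\bar{\mathcal L}_0\|_2\le Ca^{2p}=C\kappa^{2p}h,$$
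where $C$ does not depend on $\kappa$. For all the cubes together, it is at most $(1+C\kappa^{2p}h)^N-1\le C'\kappa^{2p}$. So the maximal error probability of any test is at least $1/2-C\kappa^p-o(1)$, which exceeds $\alpha$ for small $\kappa$. The last assertion of the theorem follows by considering the test that rejects when $\operatorname{dist}(\tilde{\mathcal T},\Gamma)>cr/2$. □

PROOF OF THEOREM 3. *A family in which two atoms merge.* Consider the measures
$$\frac{W_2}2(\delta_{c_2-\epsilon}+\delta_{c_2+\epsilon})+\sum_{j=3}^kW_j\delta_{c_j}.$$
At $\epsilon=0$, take distinct $c_j$ and $W_2/2=W_3=\dots=W_k=(1+w_0)/2$. The Jacobian of $(m_0,\dots,m_{2k-3})$ with respect to $(W_j,c_j)_{j\ge2}$ is nonsingular there. By the implicit function theorem, these moments can be kept constant for $0\le\epsilon\le\epsilon_0$, with all $k$ weights in $(w_0,1)$.

Put $\epsilon=\epsilon_0(1-t)$, $0\le t\le1$, and translate the atoms so that $u_1(0)=0$. This family satisfies $u_1(1)=u_2(1)$. Use it in the preceding construction, with
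$$h=\bar h,\qquad\eta=1,\qquad\vartheta=\kappa\theta_n^{\rm cr}.$$
Since $s\ge2k-2$, we have $\theta_n^{\rm cr}\le\bar h$, so (3.12) holds with $J=2k-2$. The unperturbed configuration $f_0$ belongs to $\mathcal F(c\theta_n^{\rm cr})$, and it serves as $f_n$. Let $g_i\in\mathcal F$ be the configuration with $\zeta_i=1$ and all the other coordinates of $\zeta$ equal to 0.

*The new branch.* Under $g_i$, the first fiber reaches the middle of the $i$th cube at height $O(\vartheta h)$. There $\tau=1$ and $v_1=v_2$, so the fiber may continue along $v_2$. For $T/2\le z\le3T/4$, this branch has height
$$\beta u_2(0)\int_{T/2}^zb+O(\vartheta),$$
and its length is less than $T$ if $\beta$ is small. Fix $z_*\in(T/2,3T/4)$ so that
$$0<|u_2(0)|\int_{T/2}^{z_*}b<\frac12\min_{j\ge2}|u_j(0)|\int_0^{T/4}b.$$
The point with coordinates $z=z_*$ and $y=\beta u_2(0)\int_{T/2}^{z_*}b$ is at a distance from $\mathcal T(f_0)$ that is bounded below. Let $\Gamma$ be a small fixed ball around it. For large $n$, every $g_i$ satisfies $H_0(\Gamma)$.

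*Closeness of the distributions.* Condition again on a design with at most $2nh^d$ points in each cube. Under $f_0$, the likelihood ratios $\mathcal L_i$ of the $g_i$ are independent and have mean 1. The signal changes by at most $C\kappa h^s$, so
$$\mathbb E\mathcal L_i^2\le\exp\{C\kappa^2nh^D\}=n^{C\kappa^2}.$$
Since $N\asymp(n/\log n)^{1/D}$, the variance of $N^{-1}\sum_i\mathcal L_i$ tends to 0 for small $\kappa$. Hence the total variation distance between $N^{-1}\sum_i\mathbb P_{g_i}$ and $\mathbb P_{f_0}$ tends to 0, which proves the theorem. □

**4. Examples.**

4.1. *Response functions.* For $\rho(t)=e^{-bt^2}$ with $b>0$, Rodrigues' formula and termwise integration show that $\rho_{2l}$ is a nonzero multiple of
$$b^l\,{}_1F_1\bigl(l+\tfrac12;\,2l+\tfrac d2;\,-b\bigr).$$
This number is positive by Euler's integral representation. So the results apply to a single $b$-value and any $k$. They also apply to the tensor response $\rho(t)=t^{2m}$ with $m\ge2k-1$.

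4.2. *The rate as a function of the angle.* Let $\theta=n^{-\tau}$ and $\tau_\infty:=s/((2k-1)D)$. Then
$$-\frac{\log r_{n,p}(\theta)}{\log n}=\tau+(2k-1)(\tau_\infty-\tau)p+\frac s{D^2}\Bigl(1+\frac1{Dp-1}\Bigr).$$
This expression is strictly convex in $p$. Hence the $p$th term gives the rate for $\tau_{p-1}\le\tau\le\tau_p$, where $\tau_0:=0$ and
$$\tau_p:=\tau_\infty\Bigl(1-\frac1{(Dp-1)(Dp+D-1)}\Bigr),\qquad p\ge1.$$
The first term covers most of the range, and the later transitions accumulate in a narrow interval below $\tau_\infty$. As $\tau\uparrow\tau_\infty$, the exponent of the rate tends to $\tau_\infty+s/D^2$. For $\tau>\tau_\infty$ and $s\ge2k-1$, it is at most $\tau_\infty$ by Theorem 2(b). Thus the optimal exponent jumps at the resolution angle, and for testing it jumps again, to zero, at the critical angle.

For two bundles in $\mathbb R^3$ and $s=3$, Corollary 1 reads as follows.

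| Angle $\theta=n^{-\tau}$ | Order of $\Delta_n(\theta)$ |
|---|---|
| $0<\tau\le15/136$ | $\theta^{-2}n^{-3/8}$ |
| $\tau_{p-1}\le\tau\le\tau_p$, $p\ge2$, where $\tau_p\uparrow1/9$ | $\theta^{1-3p}\,n^{-3p^2/(9p-1)}$ |
| $1/9<\tau<1/6$ | $n^{-1/9+o(1)}$ |
| $\tau\ge1/6$ | bounded away from 0 |

In general, for $s\ge2k-2$, consistent testing of connectivity through a crossing of $k$ bundles at angle $\theta$ becomes possible when $n/\log n$ reaches the order $\theta^{-(2k-2)(2+d/s)}$, and not before.

## REFERENCES

[1] Banerjee, C., Sakhanenko, L. and Zhu, D. C. (2023). Global rate optimality of integral curve estimators in high order tensor models. *Theory Probab. Appl.* **68** 250–266.

[2] Carmichael, O. and Sakhanenko, L. (2015). Estimation of integral curves from high angular resolution diffusion imaging (HARDI) data. *Linear Algebra Appl.* **473** 377–403.

[3] Chang, X., Hu, Q. and Mostajeran, C. (2026). Sampling design and confidence tubes for integral curves on Riemannian manifolds. arXiv:2611.00771.

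[4] Heinrich, P. and Kahn, J. (2018). Strong identifiability and optimal minimax rates for finite mixture estimation. *Ann. Statist.* **46** 2844–2870.

[5] Hua, Y. and Sarkar, T. K. (1990). Matrix pencil method for estimating parameters of exponentially damped/undamped sinusoids in noise. *IEEE Trans. Acoust. Speech Signal Process.* **38** 814–824.

[6] Kerkyacharian, G. and Picard, D. (1996). Estimating nonquadratic functionals of a density using Haar wavelets. *Ann. Statist.* **24** 485–507.

[7] Koltchinskii, V., Sakhanenko, L. and Cai, S. (2007). Integral curves of noisy vector fields and statistical problems in diffusion tensor imaging: Nonparametric kernel estimation and hypotheses testing. *Ann. Statist.* **35** 1576–1607.

[8] Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields* **113** 221–253.

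[9] Liu, P., He, Y. and Ammari, H. (2022). A mathematical theory of resolution limits for super-resolution of positive sources. arXiv:2211.13541. For general sources in several dimensions, see [10].

[10] Liu, P. and Zhang, H. (2021). Mathematical theory of computational resolution limit in multi-dimensions. arXiv:2103.11632.

[11] Maier-Hein, K. H. et al. (2017). The challenge of mapping the human connectome based on diffusion tractography. *Nature Communications* **8** 1349.

[12] Oh, S. and Sakhanenko, L. (2026). Simultaneous inference for integral curves of noisy vector fields under geometric dependence. arXiv:2612.15854.

[13] Robins, J., Li, L., Tchetgen, E. and van der Vaart, A. (2008). Higher order influence functions and minimax estimation of nonlinear functionals. arXiv:0805.3040.

[14] Sakhanenko, L. (2011). A global optimal convergence rate in a model for the diffusion tensor imaging. *Theory Probab. Appl.* **55** 77–90.

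[15] Tournier, J.-D., Calamante, F., Gadian, D. G. and Connelly, A. (2004). Direct estimation of the fiber orientation density function from diffusion-weighted MRI data using spherical deconvolution. *NeuroImage* **23** 1176–1185.

[16] Wong, R. K. W., Lee, T. C. M., Paul, D. and Peng, J. (2016). Fiber direction estimation, smoothing and tracking in diffusion MRI. *Ann. Appl. Statist.* **10** 1137–1156.

[17] Wu, Y. and Yang, P. (2020). Optimal estimation of Gaussian mixtures via denoised method of moments. *Ann. Statist.* **48** 1981–2007.
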